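\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\Es}{E^{\mathrm s}}
\newcommand{\Eu}{E^{\mathrm u}}
\newcommand{\Ps}{\Pi^{\mathrm s}}
\newcommand{\Pu}{\Pi^{\mathrm u}}
\newcommand{\dep}[1]{\langle #1\rangle}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolic measures via dimension theory]{All hyperbolic SRB and equilibrium measures via dimension theory}
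\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Climenhaga expressed the SRB and equilibrium measures of a uniformly hyperbolic flow as Carath\'eodory measures built from two-sided Bowen balls. We remove the assumption of uniform hyperbolicity. For a $C^{1+\alpha}$ flow in any dimension, with fixed points allowed, every ergodic hyperbolic SRB measure and every ergodic hyperbolic equilibrium measure of a H\"older potential is given by such a formula, once the balls are tapered and their ends are placed in a Pesin block. The construction also decides existence: it is finite and nonzero on a class of recurrent orbits exactly when that class carries an equilibrium measure. An example shows that the unmodified formula can fail. The proofs use no symbolic coding.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Topological pressure, like Hausdorff dimension, is the critical exponent of a family of outer measures \cite{Bow73,PP84}. Climenhaga showed that for uniformly hyperbolic flows, a two-sided version of the critical outer measure is a multiple of the equilibrium measure. For the SRB measure $\mu$ of a hyperbolic attractor $\Lambda$, his formula \cite[Theorem 1.1]{Cli} is
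\begin{equation}\label{eqn:old}
\mu(Z)=c\lim_{T\to\infty}\inf\sum_{(x,s,t)}\frac1{s+t}\det\big(Df_{s+t}|_{\Eu_{f_{-s}x}}\big)^{-1}.
\end{equation}
The infimum is over covers of $Z$ by sets $B^*_{s,t}(x,r)$ with $s,t\ge T$. Such a set consists of the points of $\Lambda$ that stay $r$-close to $x$ during $[-s,t]$ and whose displacement from $x$ in the flow direction is less than $r/(s+t)$. In \cite[\S1.4]{Cli} he proposed carrying constructions of this kind to non-uniformly hyperbolic systems and to singular flows such as the Lorenz attractor.

We do this for all hyperbolic measures. Formula \eqref{eqn:old} itself does not survive (Proposition \ref{prop:example}), so the balls have to change. Let $X$ be the vector field, let $K_1\subset K_2\subset\cdots$ be the Pesin blocks with exponent $\chi$ defined in \S\ref{sec:blocks}, and put $\gamma=\chi/2$. For $x\in f_sK_k\cap f_{-t}K_k$ define the \emph{tapered Bowen ball}
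\begin{multline}\label{eqn:ball}
B^k_{s,t}(x,r)=\big\{z\in f_sK_k\cap f_{-t}K_k:\\
d(f_\tau z,f_\tau x)\le r|X(f_\tau x)|\,e^{-\gamma\min(\tau+s,\,t-\tau)}\text{ for all }\tau\in[-s,t]\big\}.
\end{multline}
No product structure enters this definition. The taper limits the thickness in the flow direction to the order of $e^{-\gamma(s+t)/2}$, and this quantity takes the place of $1/(s+t)$.

\begin{theorem}\label{thm:srb}
Let $\mu$ be an ergodic hyperbolic SRB measure for a $C^{1+\alpha}$ vector field on a compact Riemannian manifold, and define the Pesin blocks with sufficiently small parameters. There is an invariant Borel set $H$ with $\mu(H)=1$ such that for every large $k$ and every $r\in(0,r_0(k)]$, there is $c\in(0,\infty)$ with
\[
\mu(Z)=c\lim_{T\to\infty}\inf\sum_{(x,s,t)}e^{-\gamma(s+t)/2}\det\big(Df_{s+t}|_{\Eu_{f_{-s}x}}\big)^{-1}
\]
for all Borel $Z\subset H$. The infimum is over countable covers of $Z$ by balls $B^k_{s,t}(x,r)$ with $s,t\ge T$.
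\end{theorem}

The set $H$ belongs to a list of classes defined without reference to any measure. A class on this list carries an SRB measure if and only if the limit above is positive and finite for that class.

\subsection{Equilibrium measures and the Gibbs property}

Theorem \ref{thm:srb} is a case of Theorem \ref{thm:main}, which also treats all H\"older potentials. No domination, expansivity, specification or pressure gap is assumed. The result applies, for instance, to the SRB measure of the Lorenz attractor and to every ergodic measure of maximal entropy of a three-dimensional flow with positive entropy.

The proof in \cite{Cli} compares the Carath\'eodory measure with a known Gibbs measure. In our setting the usual Gibbs bounds may fail, and there are three main steps.
\begin{enumerate}
\item Orbit segments with ends in a Pesin block can be glued, and the glued orbit passes through a larger block (Lemma \ref{lem:glue}).
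\item Replacing a few occurrences of one segment by another cannot raise the free energy of an equilibrium measure. This gives upper and lower Gibbs bounds for such segments (Proposition \ref{prop:exchange}).
\item A Vitali selection, made separately in the past and in the future, gives efficient covers of arbitrary subsets of a class, null sets included (\S\ref{sec:vitali}).
\end{enumerate}

\subsection{History and related results}

\subsubsection{Constructions from dimension theory}
Hamenst\"adt \cite{Ham89} and Hasselblatt \cite{Has89} obtained the Margulis leaf measures as Hausdorff measures. Climenhaga, Pesin and Zelerowicz \cite{CPZ} constructed leaf measures for general potentials in uniformly and some partially hyperbolic systems. Climenhaga and Day \cite{CD1} extended the leafwise construction to two-sided shifts satisfying uniform counting bounds; see \cite{CD2} for Sinai billiards. These are the closest results, and they all build the invariant measure from leaf measures. We know of no earlier version of the direct formula \eqref{eqn:old} beyond uniform hyperbolicity.

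\subsubsection{Non-uniform hyperbolicity}
Ben Ovadia \cite{BO} used symbolic dynamics to construct leaf measures for hyperbolic equilibrium measures of diffeomorphisms. Symbolic dynamics also gives uniqueness of such measures in a homoclinic class: see \cite{BCS} for surface diffeomorphisms and \cite{LL,BCLLY} for singular flows. The uniqueness statement in Theorem \ref{thm:main} is a by-product, and we do not claim it as new.

\subsubsection{Reliance on the literature}
We use the theorems of Oseledets, Birkhoff, Shannon--McMillan--Breiman and Brin--Katok \cite{BK}, the variational principle, and the characterization of SRB measures recalled in \S\ref{sec:potentials}. The example uses \cite{You99,AP}.

Several ideas are borrowed. The replacement argument adapts the one that Garc\'ia-Ramos and Pavlov \cite{GP} used for subshifts, which is in the spirit of the Lanford--Ruelle theorem; see \cite{Hed} for potentials. Lemmas \ref{lem:contract} and \ref{lem:glue} are versions of Katok's shadowing theory \cite{Kat80} and its exponential refinements \cite{ST}. We prove them in the form we need. Rescaling by $|X|$ is Liao's device; see \cite{WW}. The H\"older estimate in Lemma \ref{lem:distortion} follows Brin's argument (see \cite{BP}), and the partition in \S\ref{sec:converse} is Ma\~n\'e's \cite{Man81}.

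\subsection*{Outline of the paper}
Section \ref{sec:def} fixes definitions, \S\ref{sec:results} states the results, and \S\ref{sec:pf} contains the proofs.

\section{Background definitions}\label{sec:def}

Let $X$ be a $C^{1+\alpha}$ vector field, $0<\alpha\le1$, on a closed smooth Riemannian manifold $M$, with flow $(f_t)$. Let $\Lambda$ be a compact locally maximal invariant set. The choice $\Lambda=M$ is allowed, and only the flow near $\Lambda$ matters. For $A\subset\Lambda$ we write $\widehat A=\bigcup_{|u|\le1}f_uA$.

\subsection{Pesin blocks}\label{sec:blocks}

Fix $\chi>0$ and put $\gamma=\chi/2$. Fix $\eps\in(0,\eps_0]$, where $\eps_0$ depends only on $\chi$ and the flow and is given in \eqref{eqn:eps}.

\begin{definition}
For real $\ell\ge1$, the \emph{Pesin block} $K_\ell$ is the set of $x\in\Lambda$ whose orbit carries a $Df_t$-invariant splitting $\Es\oplus\RR X\oplus\Eu$, with projections $\Ps,\Pi^0,\Pu$, such that for all $\tau\in\RR$ and $t\ge0$,
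\[
\|Df_t\Ps_{f_\tau x}\|,\ \|Df_{-t}\Pu_{f_\tau x}\|\le\ell e^{\eps|\tau|}e^{-(\chi+1/\ell)t},
\qquad |X(f_\tau x)|\ge\ell^{-1}e^{-\eps|\tau|}.
\]
We call $\ell$ the \emph{level}. Let $R_\ell$ be the set of points whose orbits visit $K_\ell$ at arbitrarily large positive and negative times.
\end{definition}

The blocks are compact and increase with $\ell$. The splitting is unique, and hence continuous on each block. Also $f_\tau K_\ell\subset K_{\ell e^{\eps|\tau|}}$.

An invariant probability measure is \emph{$\chi$-hyperbolic} if almost every point is non-fixed and has all its Lyapunov exponents outside $[-\chi,\chi]$, apart from a simple zero exponent along $X$. By the tempered form of Oseledets' theorem \cite{BP}, this is equivalent to giving full measure to $\bigcup_\ell K_\ell$. An ergodic measure is \emph{hyperbolic} if it is $\chi$-hyperbolic for some $\chi>0$.

\subsection{Potentials and equilibrium measures}\label{sec:potentials}

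By a \emph{potential} we mean a function on $\bigcup_\ell K_\ell$ of the form $\ph(x)=\psi(\Eu_x)$, where $\psi$ is H\"older continuous on the Grassmann bundle of all subspaces of $T_xM$, $x\in\Lambda$. Put $\Phi(x,t)=\int_0^t\ph(f_\tau x)\,d\tau$. Fix a real number $P$ such that
\begin{equation}\label{eqn:P}
h_\nu(f_1)+\int\ph\,d\nu\le P\quad\text{for every $\chi$-hyperbolic $\nu$ on }\Lambda.
\end{equation}
An \emph{equilibrium measure} is a $\chi$-hyperbolic measure on $\Lambda$ that attains equality. Almost every ergodic component of such a measure is again one. There are two main cases.
\begin{itemize}
\item The function $\ph$ is H\"older on $\Lambda$, and $P$ is its topological pressure. We obtain the usual equilibrium measures that are $\chi$-hyperbolic.
\item The function $\ph$ is the geometric potential, $e^{\Phi(x,t)}=\det(Df_t|_{\Eu_x})^{-1}$, and $P=0$. Then \eqref{eqn:P} is Ruelle's inequality. Equality holds exactly for the measures with absolutely continuous conditionals on unstable manifolds, that is, the SRB measures (\cite{LY}, and \cite{Bro} for $C^{1+\alpha}$ regularity).
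\end{itemize}

\section{Main results}\label{sec:results}

\subsection{The Carath\'eodory measure}

Given a level $k$ and a radius $r>0$, put
\begin{equation}\label{eqn:m}
m_T(Z)=\inf\sum_{(x,s,t)}e^{-\gamma(s+t)/2}\,e^{\Phi(f_{-s}x,\,s+t)-(s+t)P},
\qquad m(Z)=\lim_{T\to\infty}m_T(Z).
\end{equation}
The infimum is over countable covers of $Z$ by balls \eqref{eqn:ball} with $s,t\ge T$, and $\inf\emptyset=\infty$. Each $m_T$ is an outer measure. The diameters of the balls tend to $0$ as $T\to\infty$, so $m$ is a metric outer measure and thus a Borel measure on $\Lambda$. As in \cite{Cli}, it is flow-invariant: $f_\tau B^k_{s,t}(x,r)=B^k_{s+\tau,t-\tau}(f_\tau x,r)$, and these two balls have the same weight.

\subsection{The measure on recurrent orbits}

\begin{theorem}\label{thm:main}
For every $\ell$ there are a level $k_0$ and finitely many disjoint invariant Borel sets $H_1,\dots,H_n\subset R_\ell$, whose union has full measure for every invariant probability measure on $R_\ell$, with the following property. Let $\ph$ be a potential, let $P$ satisfy \eqref{eqn:P}, and let $k\ge k_0$ and $0<r\le r_0(k)$. Then for each $H=H_i$:
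\begin{enumerate}
\item $m$ is $\sigma$-finite on $H$.
\item If $H$ carries an equilibrium measure $\mu$, then there is $c\in(0,\infty)$ such that $m(Z)=c\mu(Z)$ for every Borel $Z\subset H$. In particular $\mu$ is ergodic, and is the only equilibrium measure on $H$.
\item If $H$ carries no equilibrium measure, then $m(H)\in\{0,\infty\}$.
\end{enumerate}
\end{theorem}

An ergodic hyperbolic measure gives positive weight to $K_\ell$ when $\chi$ is small and $\ell$ is large. It is then carried by one of the $H_i$. Thus Theorem \ref{thm:main} reaches every ergodic hyperbolic equilibrium measure, and the geometric potential gives Theorem \ref{thm:srb}.

\begin{remark}
The classes $H_i$ are the strongly connected components of a finite graph of returns to $K_\ell$ (\S\ref{sec:classes}). If $\Lambda$ is a basic set, $\chi$ is small and $\ell$ is large, then $K_\ell=\Lambda$ and the graph is strongly connected. There is then one class, namely $\Lambda$, and the conclusion is that of \cite[\S3.5]{Cli} with a different shape of ball.
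\end{remark}

\subsection{The limits of the construction}

One would like \eqref{eqn:old} to hold unchanged whenever it makes sense. It does not.

\begin{proposition}\label{prop:example}
For each $\alpha\in(0,1)$ there is a $C^{1+\alpha}$ flow with an attractor $\Lambda$, a continuous unstable bundle over $\Lambda$, and an ergodic hyperbolic SRB measure $\mu$, such that for every small $r>0$ the limit in \eqref{eqn:old} is defined and vanishes on a set of full $\mu$-measure.
\end{proposition}

Hyperbolicity of the measures cannot simply be dropped either. The product of a transitive Anosov flow with the trivial flow on a circle has uncountably many ergodic SRB measures, carried by disjoint sets, and no $\sigma$-finite measure restricts to a positive multiple of each. We leave open whether $m$ is ergodic on $H$ when $m(H)=\infty$.

\section{Proofs}\label{sec:pf}

The letter $C$ denotes constants that depend on the flow, on $\chi$ and $\eps$, and on the levels in use. In estimates of weights they may also depend on $\ph$ and $P$. They do not depend on the orbit segments or on the small parameters $\delta,\rho$, unless we say so.

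\subsection{Orbit segments}

Embed $M$ isometrically in a Euclidean space, and let $\pi$ be the nearest-point retraction of a tubular neighborhood. Extend $\Pi^0_x$ and $\Pu_x$ to the ambient space by composing with $D\pi(x)$, and put $\Ps_x=I-\Pi^0_x-\Pu_x$. Normal vectors then count as stable, and $Df_tD\pi$ annihilates them. Write $\Pi^0_xv=c_x(v)X(x)$. For $x\in K_D$ we have $\|c_x\|\le3D^2$.

Since $X$ is Lipschitz, there is $u_0\in(0,1]$ such that
\begin{equation}\label{eqn:box}
\tfrac12|u||X(x)|\le d(x,f_ux)\le2|u||X(x)|\qquad(x\in M,\ |u|\le u_0).
\end{equation}
Choose $b>1$ such that the $\alpha$-H\"older constant of $x\mapsto Df_{-n}(x)D\pi(x)$ is $O(b^n)$, and set
\begin{equation}\label{eqn:eps}
\kappa=\frac{\alpha\chi}{2(\chi+\log b)},\qquad\eps_0=\min\Big(\frac1{10},\frac{\kappa\gamma}4\Big).
\end{equation}
In particular $8\eps\le\alpha\gamma$ and $e^{3\eps}\le2$.

\begin{definition}
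A \emph{segment} is a pair $\sigma=(x,t)$ with $t\ge1$. It begins at $x$, ends at $f_tx$, and has length $t$. It is an \emph{$\ell$-segment} if both endpoints lie in $K_\ell$, and then its \emph{weight} is $w(\sigma)=e^{\Phi(x,t)-tP}$. Write $\dep\tau=\min(\tau,t-\tau)$. For $\rho\le1$, we say that $(z,t')$ \emph{$\rho$-follows} $(x,t)$ if $|t'-t|\le\rho$ and, for some $|u|\le\rho$,
\[
d(f_{\tau+u}z,f_\tau x)\le\rho e^{-\gamma\dep\tau}\qquad(0\le\tau\le t).
\]
A \emph{$\delta$-chain} is a sequence of segments $\sigma_i$, each ending within $\delta$ of the beginning of the next. The orbit of $y$ $\rho$-follows the chain, with \emph{junction times} $S_i$, if $(f_{S_i}y,S_{i+1}-S_i)$ $\rho$-follows $\sigma_i$ for each $i$.
\end{definition}

Following is a closed condition. Up to replacing $\rho$ by $C\rho$, it is symmetric and transitive, it passes to corresponding subsegments, and it survives moving the endpoints by time $\rho$ or prolonging both segments by the same bounded time. This is because $f_u$ is uniformly Lipschitz for bounded $u$, and the taper of a subinterval is weaker than that of the whole interval. We use these facts without comment.

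\begin{lemma}\label{lem:contract}
For every $\ell$ there is $\rho_0>0$ with the following property. Suppose $(x,t)$ is cut into finitely many consecutive $\ell$-segments, and $(z,t')$ is cut into the same number of segments, each of which $\rho_0$-follows its counterpart. Put $\varrho=d(x,z)+d(f_tx,f_{t'}z)$. Then $|t-t'|\le C\varrho$, and for some $|u|\le C\varrho$,
\[
d(f_{\tau+u}z,f_\tau x)\le C\varrho e^{-\chi\dep\tau}\qquad(0\le\tau\le t).
\]
In particular, if the pieces $\rho$-follow each other with $\rho$ small, then the whole segments $C\rho$-follow each other.
\end{lemma}

\begin{proof}
Choose times $0=\tau_0<\dots<\tau_J=t$ that include the cuts and have gaps $a_j=\tau_{j+1}-\tau_j\in[1,2]$. Let $d_j$ be the distance from $\tau_j$ to the nearest cut, counting $0$ and $t$ as cuts. Put
\begin{equation}\label{eqn:grid}
\begin{gathered}
p_j=f_{\tau_j}x,\qquad D_j=\ell e^{\eps d_j},\qquad c_j=c_{p_j},\\
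X_j=X(p_j),\qquad A_j=Df_{a_j}(p_j)D\pi(p_j).
\end{gathered}
\end{equation}
Thus $p_j\in K_{D_j}$. By hypothesis there are times $\tau_j'$, with $\tau'_0=0$ and $\tau'_J=t'$, such that $v_j=f_{\tau'_j}z-p_j$ and $\theta_j=\tau'_{j+1}-\tau'_j-a_j$ satisfy $|v_j|+|\theta_j|\le C\rho_0e^{-\gamma d_j}$.

The function $u\mapsto c_j(f_{\tau'_j+u}z-p_j)$ has size at most $3D_j^2|v_j|$ at $0$. On the interval $|u|\le6D_j^2|v_j|$ its derivative differs from $1$ by at most $CD_j^4|v_j|\le\frac12$, so it has a zero there. After shifting each $\tau_j'$ by this amount, we have
\begin{gather*}
c_j(v_j)=0,\qquad|v_j|+|\theta_j|\le C\rho_0e^{-\gamma d_j/2},\\
|v_0|+|v_J|+|\tau'_0|+|\tau'_J-t'|\le C\varrho.
\end{gather*}
Taylor's formula gives $v_{j+1}=A_jv_j+\theta_jX_{j+1}+g_j$ with $|g_j|\le C(|v_j|+|\theta_j|)^{1+\alpha}$. By \eqref{eqn:eps},
\[
D_{j+1}^2|g_j|\le C\rho_0^\alpha(|v_j|+|\theta_j|).
\]
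Applying $c_{j+1}$ gives $\theta_j=-c_{j+1}(g_j)$, so $|\theta_j|\le|v_j|$ if $\rho_0$ is small. Now solve the recursion forward from $0$ in the stable component, and backward from $J$ in the unstable component:
\[
|v_j|\le C\varrho e^{-\chi\dep{\tau_j}}+C\rho_0^\alpha\sum_ie^{-(\chi+1/\ell)|\tau_j-\tau_i|}|v_i|.
\]
The finite number $V=\max_j|v_j|e^{\chi\dep{\tau_j}}$ therefore satisfies $V\le C\varrho+C\rho_0^\alpha V$. Hence $|v_j|+|\theta_j|\le C\varrho e^{-\chi\dep{\tau_j}}$.

Let $u$ be the value of $\tau'_j-\tau_j$ at a grid point nearest $t/2$. Summing the $\theta_j$ gives $|\tau'_j-\tau_j-u|\le C\varrho e^{-\chi\dep{\tau_j}}$ for all $j$. The cases $j=0$ and $j=J$ bound $|u|$ and $|t-t'|$, and the estimate on distances follows.
\end{proof}

\subsection{Gluing and distortion}

\begin{lemma}\label{lem:glue}
For every $\ell$ there are $\ell'\ge\ell$, $L$ and $\delta_0>0$ such that the following hold for every bi-infinite $\delta$-chain of $\ell$-segments of length at least $L$, with $\delta\le\delta_0$.
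\begin{enumerate}
\item Some orbit in $\Lambda$ $C\delta$-follows the chain.
\item Every orbit that $\delta$-follows the chain lies in $K_{\ell'}$ at all junction times.
\end{enumerate}
After decreasing $\delta_0$, the second conclusion applies to the orbit in the first.
\end{lemma}

\begin{proof}
Lay the segments end to end on the time axis, and choose times $\tau_j$, $j\in\ZZ$, that include the junctions and have gaps $a_j\in[1,2]$. Let $p_j$ be the point of the chain at time $\tau_j$; at a junction, take the beginning of the later segment. Let $d_j$ be the distance from $\tau_j$ to the nearest junction, and define $D_j,c_j,X_j,A_j$ as in \eqref{eqn:grid}. Below, $o(1)$ tends to $0$ with $\delta$, uniformly in the chain and in $j$.

\emph{The linear problem.} On $\ker c_j$ define
\[
\tilde A_j=\Ps_{p_{j+1}}A_j\Ps_{p_j}+\Pu_{p_{j+1}}A_j\Pu_{p_j}.
\]
This equals $A_j$ unless $\tau_{j+1}$ is a junction. In that case it differs from $A_j$ by $o(1)$, by continuity of the splitting on $K_\ell$, and it is still invertible between the unstable spaces. For sequences $v_j\in\ker c_j$ and $\theta_j\in\RR$ put
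\[
\LLL(v,\theta)_j=v_{j+1}-\tilde A_jv_j-\theta_jX_{j+1}.
\]
The equation $\LLL(v,\theta)=g$ is solved by $\theta_j=-c_{j+1}(g_j)$ and $v_j=\sum_iG(j,i)g_{i-1}$, where
\[
G(j,i)=\begin{cases}\tilde A_{j-1}\cdots\tilde A_i\Ps_{p_i}&j\ge i,\\
-(\tilde A_{i-1}\cdots\tilde A_j|_{\Eu})^{-1}\Pu_{p_i}&j<i.\end{cases}
\]
Split these products at the junctions. The definition of $K_\ell$ bounds each piece, with a constant $CD_i$ for the first piece and a constant $C$ for each later one. At most $1+|\tau_j-\tau_i|/L$ junctions are crossed, so for large $L$,
\[
\|G(j,i)\|\le CD_ie^{-(\chi+\frac1{2\ell})|\tau_j-\tau_i|}.
\]
Letting $i\to\pm\infty$ through junctions shows that $\LLL$ is injective on bounded sequences. Put $\chi_1=\chi+\frac1{4\ell}$. For any $\omega_j\in(0,1]$ with $\omega_i\le\omega_je^{\chi_1|\tau_i-\tau_j|}$, the solution satisfies
\begin{equation}\label{eqn:inverse}
\|(v,\theta)\|_\omega:=\sup_j\frac{|v_j|+|\theta_j|}{\omega_j}\le C\sup_j\frac{D_j^2|g_j|}{\omega_j}.
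\end{equation}

\emph{Proof of (1).} The points $p_j+v_j$ lie along an orbit, with time steps $a_j+\theta_j$, if $\LLL(v,\theta)=\mathcal N(v,\theta)$, where
\[
\mathcal N(v,\theta)_j=f_{a_j+\theta_j}(\pi(p_j+v_j))-p_{j+1}-\tilde A_jv_j-\theta_jX_{j+1}.
\]
The term $\mathcal N(0)_j$ vanishes except at junctions, where it is at most $\delta$. Take $\omega_j=e^{-\gamma d_j}$ and a large constant $R$. On the ball $\|(v,\theta)\|_\omega\le R\delta$, the Lipschitz constant of $\mathcal N_j$ is at most $C(R\delta\omega_j)^\alpha$, plus $o(1)$ at junctions. Its product with $D_j^2$ is $o(1)$. By \eqref{eqn:inverse}, $\LLL^{-1}\mathcal N$ is a contraction of this ball into itself.

The fixed point has $|v_j|+|\theta_j|\le C\delta e^{-\gamma d_j}$. Summing the $\theta_j$ outward from the middle of each segment shows that the orbit $C\delta$-follows the chain. It lies in $\Lambda$ by local maximality.

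\emph{Proof of (2).} The orbit lies in $\Lambda$ for the same reason. It contains points $y_j$, the junction points among them, such that $y_{j+1}=f_{a_j'}y_j$ and $|y_j-p_j|+|a'_j-a_j|\le C\delta e^{-\gamma d_j}$. In particular $|X(y_j)|\ge1/(2D_j)$. Put $B_j=Df_{a_j'}(y_j)D\pi(y_j)$ and
\[
\LLL'(v,\theta)_j=v_{j+1}-B_jv_j-\theta_jX(y_{j+1}),\qquad v_j\in\ker c_j.
\]
By \eqref{eqn:eps}, the $j$th component of $\LLL'-\LLL$ has norm $o(1)D_j^{-4}$. By a Neumann series, $\LLL'$ is injective on bounded sequences and its inverse also satisfies \eqref{eqn:inverse}.

Fix $n$ and $\xi\in T_{y_n}M$. Let $g_{n-1}=\xi$ and $g_j=0$ otherwise, and take $\omega_j=e^{-\chi_1|\tau_j-\tau_n|}$. The sequence $\LLL^{-1}g$ has $|v_j|\le CD_n|\xi|\omega_j$. Its only nonzero $\theta$-component is $\theta_{n-1}$, which is at most $CD_n^2|\xi|$. Applying \eqref{eqn:inverse} for $\LLL'$ to $(\LLL'-\LLL)\LLL^{-1}g$, we find that $(v,\theta)=\LLL'^{-1}g$ satisfies
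\[
|v_j|\le CD_n|\xi|\omega_j\ \text{ for all }j,\qquad|\theta_j|\le CD_n|\xi|\omega_j\ \text{ for }j\ne n-1.
\]
The equation shows that $v_j$ is tangent to $M$ at $y_j$. Put
\[
\hat v_j=v_j+\Big(\sum_{i\ge j}\theta_i\Big)X(y_j)\quad(j\ge n),\qquad
\hat v_j=v_j-\Big(\sum_{i<j}\theta_i\Big)X(y_j)\quad(j<n).
\]
Then $\hat v_{j+1}=B_j\hat v_j$ for $j\neq n-1$, and $|\hat v_j|\le CD_n|\xi|\omega_j$. Moreover $\xi=\xi^{\mathrm s}+\xi^{\mathrm u}$ modulo $X(y_n)$, where $\xi^{\mathrm s}=\hat v_n$ and $\xi^{\mathrm u}=-B_{n-1}\hat v_{n-1}$. Define $\Es$ and $\Eu$ along the orbit as the spaces of vectors whose forward, respectively backward, images are $O(\omega_j)$. We have shown that $\Es+\RR X+\Eu$ is the whole tangent space.

To see that the sum is direct, suppose $\xi^{\mathrm s}+\xi^{\mathrm u}\in\RR X$. Let $\eta_j$ be the image of $\xi^{\mathrm s}$ at $y_j$, and write $\eta_j=v_j+b_jX(y_j)$ with $v_j\in\ker c_j$. This decomposition has norm at most $CD_j^2$. Modulo a constant multiple of $X(y_j)$, the vectors $\eta_j$ are $O(\omega_j)$ in each time direction. So $(v_j,b_j-b_{j+1})$ is a bounded element of the kernel of $\LLL'$, and must vanish. Thus $\xi^{\mathrm s}\in\RR X$. Since $|X(y_j)|\ge1/(2D_j)$, we get $\xi^{\mathrm s}=0$. Likewise $\xi^{\mathrm u}=0$.

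Finally, time along the orbit differs from $\tau$-time by a factor $1+O(\delta)$. So the estimates defining the blocks hold at $y_n$ with constant $CD_n$ and exponent $\chi+\frac1{8\ell}$. As $D_n\le Ce^{\eps|\tau|}$ when $y_n$ is at time $\tau$ from any given junction, this proves (2).
\end{proof}

\begin{lemma}\label{lem:distortion}
If the $\ell$-segment $\sigma'$ $\rho$-follows the $\ell$-segment $\sigma$, and $\rho$ is small enough in terms of $\ell$, then $C^{-1}w(\sigma)\le w(\sigma')\le Cw(\sigma)$.
\end{lemma}

\begin{proof}
In this paragraph $C$ depends only on the flow and $\chi$. Let $x,y\in K_D$ be at distance $d\le1$. Let $v\in\Eu_y$ be a unit vector and $v'=D\pi(x)v$. Then $|v-v'|\le Cd$ and $|Df_{-n}(x)v'|\le De^{-\chi n}+Cb^nd^\alpha$. The map $Df_n(\Ps+\Pi^0)$ at $f_{-n}x$ has norm at most $CD^2e^{2\eps n}$. Taking $n=\lfloor\alpha\log(1/d)/(\chi+\log b)\rfloor$, we find that $v$ is within $CD^3d^\kappa$ of $\Eu_x$.

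The unstable spaces along $\sigma$ and $\sigma'$ have the same dimension, by continuity on $K_{2\ell}$. At time $\tau$ both orbits lie in $K_D$ with $D=2\ell e^{\eps\dep\tau}$. The distance between their unstable spaces is therefore at most $Ce^{(3\eps-\kappa\gamma)\dep\tau}$. Since $3\eps<\kappa\gamma$ and $\psi$ is H\"older, the two integrals of $\ph$ differ by at most $C$.
\end{proof}

\subsection{Covering and counting}

\begin{lemma}\label{lem:cover}
Let $\rho$ be small enough in terms of $\ell$, and let $k\ge2\ell$ and $r\le u_0$. Let $\sigma=(x,t)$ be an $\ell$-segment, and let $Y$ be the set of beginning points of $\ell$-segments that $\rho$-follow $\sigma$. Then
\[
m_T(f_s\widehat Y)\le C_rw(\sigma)\qquad\text{whenever }T\le s\le t-T-1,
\]
where $C_r$ may depend on $r$.
\end{lemma}

\begin{proof}
Given $\varrho>0$, divide these segments into a number of groups that is bounded in terms of $\varrho$, so that within a group the beginnings are $\varrho$-close and so are the ends. Fix a group and a member $(x_1,t_1)$, and put $h=\frac r4e^{-\gamma t_1/2}$.

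Let $(z,t')$ be in the group, let $u$ be given by Lemma \ref{lem:contract}, and let $|v|\le1$. Choose $v'\in h\ZZ$ nearest to $v-u$, and put $z'=f_vz$ and $x'=f_{v'}x_1$. Both $(z',t_1)$ and $(x',t_1)$ are $2\ell$-segments. For $0\le\tau\le t_1$, Lemma \ref{lem:contract} and \eqref{eqn:box} give
\[
d(f_\tau z',f_\tau x')\le C\varrho e^{-\chi\dep\tau}+2h|X(f_\tau x')|\le r|X(f_\tau x')|e^{-\gamma\dep\tau}.
\]
The last step holds for $\varrho$ small in terms of $r$, because $|X(f_\tau x')|\ge e^{-\eps\dep\tau}/(2\ell)$. Thus $f_sz'\in B^k_{s,t_1-s}(f_sx',r)$. There are at most $C/h$ values of $v'$. By Lemma \ref{lem:distortion}, each of these balls has weight at most $Ce^{-\gamma t_1/2}w(\sigma)$.
\end{proof}

Given a level $\ell_1$ and a radius $\rho$, the \emph{forward core} $\CCC^+(\sigma)$ of a segment $\sigma$ is the set of beginning points of $\ell_1$-segments that $\rho$-follow $\sigma$. The \emph{backward core} $\CCC^-(\sigma)$ is the set of their end points. Both sets are compact. The next lemma is an analogue of Kraft's inequality for prefix codes.

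\begin{lemma}\label{lem:kraft}
For every $\ell$ there are $\ell_1\ge2\ell$, $C_0\ge1$, $L$ and $\delta_0>0$ such that the following holds for $\delta\le\delta_0$, with cores of level $\ell_1$ and radius $C_0\delta$. Let $\FFF$ be a family of $\ell$-segments of length at least $L$. Let $\mathbf e$ be a finite, possibly empty, sequence of such segments, with $(\sigma,\mathbf e,\tilde\sigma)$ a $\delta$-chain for all $\sigma,\tilde\sigma\in\FFF$. If the forward cores of the members of $\FFF$ are pairwise disjoint, or the backward cores are, then
\[
\sum_{\sigma\in\FFF}w(\sigma)\le C_{\mathbf e},
\]
where $C_{\mathbf e}$ may depend on $\mathbf e$.
\end{lemma}

\begin{proof}
We may assume that $\FFF$ is finite. We treat forward cores; for backward cores, read all words from right to left. For each word $\mathbf a=(\sigma_1,\dots,\sigma_n)\in\FFF^n$, apply Lemma \ref{lem:glue} to the periodic repetition of $(\sigma_1,\mathbf e,\dots,\sigma_n,\mathbf e)$. Let $(y_{\mathbf a},S_{\mathbf a})$ be the part of the resulting orbit that corresponds to one period.

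As $n$ and $\mathbf a$ vary, all these orbits lie in one block, since the lengths in $\FFF$ are bounded. Their closure is a compact invariant set on which $\ph$ is continuous and all invariant measures are $\chi$-hyperbolic. By \eqref{eqn:P} and the variational principle, its topological pressure is at most $P$.

Let $\eta\le\delta$ be smaller than the distance between any two of the cores. Suppose that $S_{\mathbf a},S_{\mathbf a'}<j$ and that the orbits of $y=y_{\mathbf a}$ and $y'=y_{\mathbf a'}$ are $\eta$-close during $[0,j]$. We show by induction along the chains that they consist of the same segments, and that their junction times satisfy $|S_i-S_i'|\le C_1\delta$ for a suitable constant $C_1$.

Assume that this bound holds at the $i$th junction. If members of $\FFF$ begin there, then $f_{S_i}y$ and $f_{S_i}y'$ lie in their forward cores, provided $\ell_1\ge2\ell'$ and $C_0$ is large compared with $C_1$. So these members coincide. In all cases, then, the next segment is the same in both chains. Hence $|S_{i+1}-S'_{i+1}|\le(C_1+C)\delta\le u_0$, and the points $f_{S_{i+1}}y'$ and $f_{S'_{i+1}}y'$ are both within $C\delta$ of the end of that segment. Now \eqref{eqn:box} gives $|S_{i+1}-S'_{i+1}|\le C\delta$, with $C$ independent of $C_1$. Taking $C_1$ to be this constant closes the induction.

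Thus the points $y_{\mathbf a}$ with $S_{\mathbf a}\in[j-1,j)$ are $(j,\eta)$-separated. Only $O(n)$ integers $j$ occur, each of order $n$. By Lemma \ref{lem:distortion} and the bound on the pressure,
\[
C_{\mathbf e}^{-n}\Big(\sum_{\sigma\in\FFF}w(\sigma)\Big)^n\le\sum_{\mathbf a\in\FFF^n}w(y_{\mathbf a},S_{\mathbf a})\le e^{o(n)}.
\]
Take $n$th roots and let $n\to\infty$.
\end{proof}

\subsection{Gibbs bounds by replacement}

\begin{proposition}\label{prop:exchange}
The constants in Lemma \ref{lem:kraft} can be chosen so that the following also holds for $\delta\le\delta_0$. Let $\sigma$ be an $\ell$-segment of length at least $L$, and let $A$ be the set of beginning points of $\ell$-segments that $\delta$-follow $\sigma$. Let $\sigma_1,\dots,\sigma_q$ be a $\delta$-chain of $\ell$-segments of length at least $L$, which begins within $\delta$ of the beginning of $\sigma$ and ends within $\delta$ of its end. Let $A'=\Lambda$, or let $A'=\CCC^-(\sigma_{i_0})\cap\CCC^+(\sigma_{i_0+1})$ for some $1\le i_0<q$. Then every ergodic equilibrium measure $\mu$ satisfies
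\begin{equation}\label{eqn:exchange}
\mu(\widehat A)\prod_{i=1}^qw(\sigma_i)\le C_*\,\mu(A')\,w(\sigma).
\end{equation}
Here $C_*$ denotes constants that may also depend on $\delta$ and $q$.
\end{proposition}

\begin{proof}
Put $a=\mu(\widehat A)$ and $w'=\prod w(\sigma_i)$, and assume $a>0$. We use Lemma \ref{lem:glue} at level $2\ell$, and write $\ell'$ for the level it produces. If $A'=\Lambda$, \emph{mark} the beginning of $\sigma_1$. Otherwise mark the junction between $\sigma_{i_0}$ and $\sigma_{i_0+1}$.

Let $A''$ be the compact set of $y$ such that $f_uy\in A'$ for all $|u|\le\delta$. If $\ell_1\ge2\ell'$ and $C_0$ is large, then the marked points of all the glued orbits below lie in $A''$. Since $\mu(\widehat{A''})\le\lceil1/\delta\rceil\mu(A')$, it suffices to prove $aw'\le C_*\mu(\widehat U)w(\sigma)$ for every neighborhood $U$ of $A''$. Fix $U$, then a small $p>0$, and then a large $N$. Put $n=\lfloor pN\rfloor$.

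\emph{Step 1: typical segments.} Since $\widehat A\subset K_{2\ell}$, there is $\Gamma\subset K_{2\ell}$ with positive measure and diameter at most $\delta$. Write $h=h_\mu(f_1)$, and let $B_N(z,\eta)$ be the ordinary Bowen ball. The Brin--Katok theorem says that
\[
\lim_{\eta\to0}\liminf_{N\to\infty}-\tfrac1N\log\mu(B_N(z,\eta))=h\quad\text{for $\mu$-a.e.\ }z.
\]
Also, $\mu(\Gamma\cap f_{-N}\Gamma)\ge\mu(\Gamma)^2/2$ for arbitrarily large $N$, by the mean ergodic theorem. Combining these facts with Birkhoff's theorem, we can fix $\eta>0$ and find, for arbitrarily large $N$, a set $G\subset\Gamma\cap f_{-N}\Gamma\cap R_{2\ell}$ of measure at least $\mu(\Gamma)^2/4$ whose points $z$ have these properties:
\begin{itemize}
\item $\mu(B_N(z,\eta))\le e^{-N(h-p/3)}$ and $\Phi(z,N)\ge N(\int\ph\,d\mu-p/3)$;
\item during $[0,N]$, the orbit of $z$ spends time at least $aN/2$ in $\widehat A$, and time at most $(\mu(\widehat U)+p)N$ in $\widehat U$.
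\end{itemize}

Let $C_2$ be a large constant, to be fixed in Step 4. Choose a maximal set $E\subset G$ such that none of the segments $(z,N)$, $z\in E$, $C_2\delta$-follows another. The points $z$ for which $(z,N)$ $C\delta$-follows a given segment can be divided into boundedly many sets, each of diameter less than $\eta$ in the Bowen metric of order $N$. Indeed, it is enough to specify $z$, $f_Nz$ and the time shift $u$ to a precision independent of $N$, since the taper controls all times far from $0$ and $N$. Hence $\#E$ is at least a constant times $e^{N(h-p/3)}$. Since $h+\int\ph\,d\mu=P$, for large $N$ we get
\begin{equation}\label{eqn:E}
\sum_{z\in E}w(z,N)\ge e^{-pN}.
\end{equation}

\emph{Step 2: replacement.} Let $t$ be the length of $\sigma$. For each $z\in E$ fix a $1$-separated set of at least $aN/10$ times in $[L,N-t-L-1]$ at which the orbit of $z$ is in $A$. Call these times \emph{sites}. At each site, fix a piece of the orbit that begins there, is an $\ell$-segment, and $\delta$-follows $\sigma$. For small $p$, there are at least $(aN/20)^n/n!$ sets $\mathcal S$ of $n$ sites with mutual distances at least $t+L+1$.

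Given $(z,\mathcal S)$, replace the piece at each site of $\mathcal S$ by a copy of $\sigma_1,\dots,\sigma_q$. Cut the orbit of $z$ outside $[0,N]$ at returns to $K_{2\ell}$. This gives a bi-infinite $C\delta$-chain, which we glue. Let $\sigma(z,\mathcal S)$ be the part of the glued orbit that corresponds to $[0,N]$. It is an $\ell'$-segment with both endpoints within $C\delta$ of $\Gamma$. For small $p$ its length lies in $[N/2,2N]$. By Lemma \ref{lem:distortion} and \eqref{eqn:E},
\begin{equation}\label{eqn:lower}
\sum_{(z,\mathcal S)}w(\sigma(z,\mathcal S))\ge e^{-pN}\,\frac{(aN/20)^n}{n!}\Big(\frac{w'}{C_*w(\sigma)}\Big)^n.
\end{equation}

\emph{Step 3: representatives.} Group the new segments by length into intervals of size $\delta$. In each group choose a maximal subfamily with disjoint forward cores, the cores being those of Lemma \ref{lem:kraft} for level $\ell'$ and jumps $C\delta$. That lemma, with $\mathbf e$ empty, shows that these \emph{representatives} have total weight at most $C_*N$. Assign each pair $(z,\mathcal S)$ to a representative in its group whose core meets that of $\sigma(z,\mathcal S)$. The two segments $C\delta$-follow each other, so their weights are comparable.

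\emph{Step 4: multiplicity.} Fix a representative $\sigma(z_0,\mathcal S_0)$. For each pair assigned to it, record the times in $\sigma(z,\mathcal S)$ of the beginning, the mark and the end of each inserted copy, rounded down to $\delta\ZZ$.

The record determines the pair. Suppose that $(z,\mathcal S)$ and $(\tilde z,\tilde{\mathcal S})$ have the same record. The two new segments $C\delta$-follow each other, and hence so do their corresponding parts outside the inserted copies. Therefore the corresponding retained pieces of $(z,N)$ and $(\tilde z,N)$ $C\delta$-follow each other. So do the removed pieces, since they all follow $\sigma$. None of these constants depends on $q$ or $C_2$. By Lemma \ref{lem:contract}, $(\tilde z,N)$ $C\delta$-follows $(z,N)$. Taking $C_2$ larger than this $C$ gives $\tilde z=z$. The same lemma, applied to initial parts, shows that corresponding sites differ by at most $C\delta<1$. Thus $\tilde{\mathcal S}=\mathcal S$.

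It remains to count records. Given the rounded marks, there are at most $C_*^n$ choices for the other entries. At a marked time $S$, the segment $\sigma(z,\mathcal S)$ is in $A''$. Suppose that $S$ is at distance at least $L_U$ from the ends of the representative and from its inserted copies, where $L_U$ is large in terms of $U$. By the taper, the retained piece of $z_0$ is then in $U$ at a time within $C\delta$ of the time corresponding to $S$. So that piece is in $\widehat U$ throughout the interval of the $\delta$-grid that contains $S$. At most $(\mu(\widehat U)+p)N/\delta$ grid intervals have this property. The times $S$ that were excluded meet at most $C_UpN$ grid intervals, where $C_U$ is independent of $p$ and $N$. After enlarging $C_U$, the number of records is at most
\[
\frac1{n!}\big(C_*(\mu(\widehat U)+C_Up)N\big)^n.
\]

By Step 3, the left side of \eqref{eqn:lower} is at most $C_*N$ times this number. Cancel $N^n/n!$, take $n$th roots and let $N\to\infty$. This gives
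\[
e^{-1}aw'\le C_*(\mu(\widehat U)+C_Up)\,w(\sigma).
\]
Now let $p\to0$.
\end{proof}

\subsection{The lower bound for $m$}

\begin{lemma}\label{lem:lower}
For every $k$ there is $r_0(k)\in(0,u_0]$ such that if $r\le r_0(k)$, then every ergodic equilibrium measure $\mu$ satisfies $\mu\le C_*m$, for some $C_*<\infty$.
\end{lemma}

\begin{proof}
Take $\delta$ and $L$ from Proposition \ref{prop:exchange} at level $k$. Choose $r_0$ so that $r_0\max|X|\le\delta$ and $r_0\operatorname{Lip}|X|\le\frac12$. Cover $K_k$ by finitely many sets of diameter at most $\delta$. For each ordered pair of these sets that is joined by a $k$-segment of length at least $L$, fix one such segment.

Let $B=B^k_{s,t}(x,r)$ with $s+t\ge L$, and let $\sigma=(f_{-s}x,s+t)$. In the notation of Proposition \ref{prop:exchange}, $f_{-s}B\subset A$. Apply \eqref{eqn:exchange} with $q=1$, $A'=\Lambda$, and $\sigma_1$ one of the finitely many fixed segments. This gives $\mu(\widehat B)\le C_*w(\sigma)$.

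Suppose that $z,f_uz\in B$ with $|u|\le u_0$, and let $\tau=(t-s)/2$. Then
\[
d(f_\tau z,f_{\tau+u}z)\le2r|X(f_\tau x)|e^{-\gamma(s+t)/2},\qquad|X(f_\tau z)|\ge\tfrac12|X(f_\tau x)|.
\]
By \eqref{eqn:box}, $|u|\le8re^{-\gamma(s+t)/2}$. Therefore
\[
u_0\,\mu(B)=\int\Leb\{u\in[0,u_0]:f_uy\in B\}\,d\mu(y)\le8re^{-\gamma(s+t)/2}\mu(\widehat B).
\]
So $\mu(B)$ is at most $C_*$ times the weight of $B$ in \eqref{eqn:m}. Sum over a cover.
\end{proof}

\subsection{The classes}\label{sec:classes}

Fix $\ell$. Take $\ell_1,C_0,L$ as in Proposition \ref{prop:exchange}. Let $\ell_1'$ and $L_1$ be the constants of Lemma \ref{lem:glue} at level $\ell_1$, and put
\[
\ell_2=\max\big(\ell_1',\ \ell e^{\eps(L_1+2)}\big),\qquad k_0=2\ell_2.
\]
Fix $\delta\le\delta_0$ so small that the multiples $C\delta$ in \S\ref{sec:vitali} are admissible in Lemmas \ref{lem:contract}--\ref{lem:cover} at all the levels used there. These choices do not depend on $\ph$, $k$ or $r$. From now on, constants in estimates of weights and measures may depend on $\delta$, $k$ and $r$.

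Cover $K_\ell$ by finitely many closed balls in $K_\ell$ of diameter at most $\delta$, called \emph{cells}. Draw an edge from one cell to another if some $\ell$-segment of length at least $L$ joins them, and fix one such segment for each edge. Paths in this graph give $\delta$-chains.

For $x\in R_\ell$, the cells visited at arbitrarily large positive times lie in one strongly connected component of the graph. The same is true for negative times. For each component, let its \emph{class} $H$ be the set of $x\in R_\ell$ for which both of these components are the given one. The classes are disjoint, invariant and Borel. Every cell met by an orbit in $H$ belongs to the component of $H$. By Poincar\'e recurrence, almost every point for an invariant probability measure on $R_\ell$ lies in some class.

\subsection{The upper bound for $m$: proof of Theorem \ref{thm:main}(1) and (2)}\label{sec:vitali}

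Fix a class $H$. Let $Z$ be any subset of $H$ contained in one cell, and let $T$ be large. For each $z\in Z$ choose $\ell$-segments $(z,t_z)$ and $(f_{-s_z}z,s_z)$ with $s_z,t_z\ge T$. Cores now have level $\ell_1$ and radius $C_0\delta$.

\subsubsection{Selection}
For $n=1,2,\dots$ in turn, select a maximal family of the segments $(z,t_z)$ with $t_z\in[n,n+1)$ whose forward cores are disjoint from each other and from those selected earlier. Denote the selected segments by $\sigma_i^+$ and their lengths by $t_i$. Select segments $\sigma_j^-$, of lengths $s_j$, from the $(f_{-s_z}z,s_z)$ in the same way, using backward cores.

Consider the $\sigma_i^+$ that end in a given cell. Lemma \ref{lem:kraft} applies to them, with $\mathbf e$ a path from that cell back to the cell containing $Z$. The $\sigma_j^-$ are handled in the same way. So both families are countable, and
\begin{equation}\label{eqn:sums}
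\sum_iw(\sigma_i^+)\le C,\qquad\sum_jw(\sigma_j^-)\le C.
\end{equation}

We claim that for each $z\in Z$ there is $i$ such that $(z,t_i)$ is an $\ell_2$-segment that $C\delta$-follows $\sigma_i^+$. By maximality, there are $i$ with $t_i\le t_z+1$ and a point $y\in\CCC^+(z,t_z)\cap\CCC^+(\sigma_i^+)$. Let $(y,t')$ and $(y,t'')$ be $\ell_1$-segments that $C_0\delta$-follow $(z,t_z)$ and $\sigma_i^+$ respectively. Then $(z,t_i)$ $C\delta$-follows $(y,t'')$, and hence $\sigma_i^+$.

If $t_z-t_i\le L_1+2$, then $f_{t_i}z\in K_{\ell_2}$ because $f_{t_z}z\in K_\ell$. Otherwise form the chain consisting of the past of $z$, the segments $(y,t'')$ and $(f_{t''}y,t'-t'')$, and the future of $f_{t_z}z$. Here the past and the future are cut at returns to $K_\ell$. This is a $C\delta$-chain of $\ell_1$-segments of length at least $L_1$. The orbit of $z$ $C\delta$-follows it, with $t_i$ as a junction time. Lemma \ref{lem:glue}(2) gives $f_{t_i}z\in K_{\ell_2}$, which proves the claim.

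The symmetric claim provides an index $j$ for the past of $z$. Let $Z_{ij}$ be the set of $z\in Z$ for which the indices $i$ and $j$ work. By Lemma \ref{lem:contract}, the $\ell_2$-segments $(f_{-s_j}z,s_j+t_i)$, $z\in Z_{ij}$, all $C\delta$-follow each other. By Lemma \ref{lem:distortion}, their weights are at most $Cw(\sigma_j^-)w(\sigma_i^+)$. Lemma \ref{lem:cover} now gives
\begin{equation}\label{eqn:cover}
m_{T-1}(\widehat Z)\le C\sum_{Z_{ij}\ne\emptyset}w(\sigma_j^-)\,w(\sigma_i^+).
\end{equation}
By \eqref{eqn:sums}, $m(\widehat Z)\le C$. Hence $m$ is finite on $H\cap\widehat{K_\ell}$. The integer-time translates of this set cover $H$, which proves Theorem \ref{thm:main}(1).

\subsubsection{Comparison with an equilibrium measure}
Suppose that $\mu$ is an ergodic equilibrium measure with $\mu(H)=1$. Consider the $\ell$-segments of length at least $L$ that begin and end in cells of the component of $H$. Every orbit in $H$ contains one, and each of them $\delta$-follows a member of a fixed countable dense subfamily. So some member $\sigma$ of that subfamily has $\mu(\widehat A)>0$, with $A$ as in Proposition \ref{prop:exchange}. Fix this $\sigma$.

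Apply the proposition to the following $\delta$-chain: a shortest path from the beginning of $\sigma$ to the beginning of $\sigma_j^-$, then $\sigma_j^-$ and $\sigma_i^+$, and then a shortest path to the end of $\sigma$. Only finitely many such paths occur, so
\[
w(\sigma_j^-)\,w(\sigma_i^+)\le C_\mu\,\mu\big(\CCC^-(\sigma_j^-)\cap\CCC^+(\sigma_i^+)\big),
\]
with $C_\mu$ independent of $i$, $j$, $Z$ and $T$. The sets on the right are pairwise disjoint. If $z\in Z_{ij}$, then by Lemma \ref{lem:contract} every point of the corresponding set is within $Ce^{-\chi T}$ of $\widehat{\{z\}}$. Letting $T\to\infty$ in \eqref{eqn:cover}, and summing over cells, we obtain
\begin{equation}\label{eqn:upper}
m(\widehat Z)\le C_\mu\,\mu(\widehat Z)\qquad\text{for every compact }Z\subset H\cap K_\ell,
\end{equation}
after enlarging $C_\mu$.

Let $N\subset H$ be an invariant Borel set with $\mu(N)=0$, and let $F\subset N\cap\widehat{K_\ell}$ be compact. The compact set $Z=K_\ell\cap\widehat F$ satisfies $F\subset\widehat Z\subset N$, so \eqref{eqn:upper} gives $m(F)=0$. Since $m$ is finite on $H\cap\widehat{K_\ell}$, inner regularity gives $m(N\cap\widehat{K_\ell})=0$. By invariance, $m(N)=0$.

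Now let $Z\subset H$ be any Borel set with $\mu(Z)=0$. The set $N$ of points whose orbits spend positive time in $Z$ is invariant, Borel and $\mu$-null. By invariance and $\sigma$-finiteness of $m$,
\[
m(Z)=\int_N\Leb\{\tau\in[0,1]:f_\tau x\in Z\}\,dm(x)=0.
\]
Thus $m|_H\ll\mu$. The density is finite almost everywhere and invariant, so it is a constant $c$. Lemma \ref{lem:lower} gives $c>0$.

This applies to every ergodic equilibrium measure on $H$, so there is at most one. By ergodic decomposition there is no other equilibrium measure on $H$. This proves Theorem \ref{thm:main}(2).

\subsection{The converse: proof of Theorem \ref{thm:main}(3)}\label{sec:converse}

Suppose that $0<m(H)<\infty$, and let $\nu=m|_H/m(H)$. We show that almost every ergodic component $\nu_x$ of $\nu$ is an equilibrium measure. In this section all times are integers, and $K=K_{2\ell}$. Every orbit in $H$ visits $K$ at arbitrarily large positive and negative integer times.

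Let $K^{(n)}\subset K$ be the set of points whose first return time to $K$ under $f_1$ is $n$. Fix a small $\rho$. Cut $K^{(n)}$ into at most $Ce^{Cn}$ Borel sets, so that $(x,n)$ $\rho$-follows $(z,n)$ whenever $x$ and $z$ lie in the same set. Together with the rest of $\Lambda$, these sets form a partition $\xi$. It has finite $\nu$-entropy, because $\sum_nn\,\nu(K^{(n)})\le1$.

Write $\xi_t=\bigvee_{j=0}^{t-1}f_{-j}\xi$. If $x,f_tx\in K$, then all points $z\in\xi_t(x)$ return to $K$ at the same times as $x$, up to time $t$. By Lemma \ref{lem:contract}, $(z,t)$ $C\rho$-follows $(x,t)$. Lemma \ref{lem:cover} gives
\begin{equation}\label{eqn:atom}
m_T(f_s\xi_t(x))\le Cw(x,t)\qquad(T\le s\le t-T-1).
\end{equation}

For $\lambda>0$, let $G_\lambda$ be the set of $x\in K$ for which there are infinitely many $t$ with $f_tx\in K$ and $w(x,t)\le e^{-\lambda t}\nu(\xi_t(x))$. Summing \eqref{eqn:atom} over atoms gives $m_T(f_sG_\lambda)\le C\sum_{t\ge t_1}e^{-\lambda t}$ for all $s\ge T$ and all large $t_1$. So $m_T(f_sG_\lambda)=0$ for $s\ge T$. Therefore $m(G)=0$, where
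\[
G=\bigcap_{T\ge1}\ \bigcup_{s\ge T}\ \bigcup_{n\ge1}f_sG_{1/n}.
\]
On the other hand, the Shannon--McMillan--Breiman and Birkhoff theorems give
\[
\limsup_{t\to\infty}\frac1t\log\frac{w(x,t)}{\nu(\xi_t(x))}\le h_{\nu_x}(f_1)+\int\ph\,d\nu_x-P
\]
for $\nu$-almost every $x$. (The $f_1$-ergodic components of $\nu_x$ are flow translates of each other, so they all have entropy $h_{\nu_x}(f_1)$.) Thus $G$ contains almost every $x$ for which $\nu_x$ is not an equilibrium measure. Since $\nu(G)=0$, the class $H$ carries an equilibrium measure. This completes the proof of Theorem \ref{thm:main}.

\subsection{Failure of the original formula: proof of Proposition \ref{prop:example}}

Let $g$ be a degree two covering of $\RR/\ZZ$ that is $C^2$ with $g'>1$ away from $0$, and has $g(\theta)=\theta+\theta|\theta|^\alpha$ near $0$. It preserves an ergodic probability measure whose density $h$ is bounded below by a positive constant \cite{You99}. For small $\lambda>0$, the map
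\[
F(\theta,\zeta)=\big(g(\theta),\ \lambda\zeta+\tfrac12e^{2\pi i\theta}\big)
\]
embeds the solid torus in itself. Its attractor is identified with the space of full orbits $(\theta_j)_{j\in\ZZ}$ of $g$, and the natural extension $\nu$ of $h\,d\theta$ is a hyperbolic SRB measure \cite{AP}. By domination there is a continuous unstable line field, uniformly transverse to the discs $\{\theta=\text{const}\}$. So the unstable Jacobian of $F^n$ is comparable to $(g^n)'$.

Suspend $F$ with roof function $1$, and let $\mu=\nu\times\Leb$. Displacement in the flow direction is then the difference of suspension coordinates, so \eqref{eqn:old} makes sense. Let $m^*$ denote the limit in \eqref{eqn:old}.

Code $g$ by the two half-open intervals cut out by $g^{-1}(0)$, with the symbol $0$ for the interval to the right of $0$. Let $g_0$ be the inverse branch onto that interval. Invariance of $h$ gives $h\ge(h\circ g_0)g_0'+c$ for some $c>0$. Hence $h\ge c\sum_{j<J}(g_0^j)'$ for every $J$. Each term tends to $1$ at $0$. So the essential infimum $h_n$ of $h$ on the interval with itinerary $0^n$ tends to infinity with $n$.

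Let $W$ be the set of orbits with a prescribed itinerary on $[-s,t]$, and let $I$ be the corresponding interval of values of $\theta_{-s}$. By the mean value theorem, there is $x\in W$ with $(g^{s+t+1})'(\theta_{-s})=1/|I|$. The diameters of coding intervals tend to $0$ uniformly. So there is $n_r$ such that $W\times[0,1)$ is covered by at most $C_r(s+t)$ sets $B^*_{s-n_r,t-n_r}(\cdot,r)$ centered on the orbit of $x$. For large $s$ and $t$, their total weight in \eqref{eqn:old} is at most $C_r|I|$. If the itinerary begins with $0^n$, this is at most $C_r\nu(W)/h_n$.

Let $G$ be the set of orbits whose past itinerary contains every block $0^n$ arbitrarily far back. Then $\nu(G)=1$. Given $n$ and $T\ge n$, assign to each point of $G$ the least $s\ge T$ such that the block $0^n$ starts at time $-s$. This $s$ is determined by the itinerary on $[-s,T]$. So the resulting sets $W$ are disjoint, and they cover $G$. Summing over them and letting $T\to\infty$ gives $m^*(G\times[0,1))\le C_r/h_n$ for every $n$. Hence $m^*$ vanishes on a set of full $\mu$-measure. \qed

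\end{document}
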